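# Discrete Breathers Fill the Band Gap of Diatomic Granular Crystals with Mass Ratio up to Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an infinite, compressed diatomic chain of Hertzian beads has a discrete breather at every gap frequency whose second harmonic lies above the optical band. The mass ratio and the amplitude are unrestricted, and the beads may lose contact. For mass ratios up to three, which include the steel–aluminum crystal used in experiments, these frequencies make up the entire gap. The breathers are exponentially localized, and a localized solution also exists at the resonant lower end of the frequency interval. The proof rests on an exact expansion of the contact energy as a sum of squares, which shows that the action of a periodic motion bounds its spatial extent.

***Introduction.*** Discrete breathers (DBs) are time-periodic, spatially localized motions of nonlinear lattices [1,2]. Chains of elastic beads offer a convenient setting in which to study them [3]. Uncompressed chains have none [4], but Boechler *et al.* [5] observed DBs in a compressed steel–aluminum crystal and continued them numerically across its spectral gap. Further computations [6] showed that deep in the gap the motion is strongly nonlinear, with beads in free flight for part of each period.

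Existence proofs cover much less than these computations. For diatomic Fermi–Pasta–Ulam chains, Livi, Spicci, and MacKay [7] treated large mass ratios, and James and Noble [8] treated small amplitudes near band edges. The contrast between these narrow regions and the numerical evidence is noted in [9]. Computer-assisted proofs address individual solutions of other chains [10]. Variational proofs reach large amplitudes, but they rely on hard or superquadratic interactions [11,12]. A compressed Hertzian contact stiffens on one side of equilibrium and goes slack on the other, so the usual sign condition on the nonlinearity fails.

In this Letter, we replace that condition by an estimate that holds for periodic motions of any amplitude. We first state the result and expand the energy of a single contact. We then prove the estimate, construct periodic motions on rings, and finally let the ring size tend to infinity. Approximation by rings and the use of forces as dual variables are established techniques [12,13]. The expansion is modeled on the exponentiation of power series in the Lebedev–Milin inequalities [14].

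***Theoretical model.*** We use the model of [5],

$$m_i\ddot u_i=A[\delta_0+u_{i-1}-u_i]_+^{3/2}-A[\delta_0+u_i-u_{i+1}]_+^{3/2},\tag{1}$$

with $i\in\mathbb Z$ and masses alternating between $m$ and $M>m$. The static load is $F_0=A\delta_0^{3/2}>0$, and the linear stiffness is $K_2=3F_0/(2\delta_0)$.

For a motion of frequency $\omega$, we rescale time so that the period is $2\pi$, and we write $\langle\cdot\rangle$ for the time average. Put $w_i=u_i/(4\delta_0)$, $r_i=w_i-w_{i+1}$, and $\kappa_i=m_i\omega^2/K_2$. Then

$$\kappa_i\ddot w_i=f_{i-1}-f_i,\qquad f_i=V'(r_i),\qquad V(r)=\frac{[1+4r]_+^{5/2}-1}{60}-\frac r6.\tag{2}$$

The contact force is $F_0(1+6f_i)\ge0$. The complementary energy

$$G(f)=\frac{(1+6f)^{5/3}-1}{40}-\frac f4$$

satisfies $V(r)+G(f)=rf$ and $G'(f)=\max(r,-1/4)$ whenever $f=V'(r)$.

***Linear spectrum.*** The acoustic band is $[0,\omega_1]$ and the optical band is $[\omega_2,\omega_3]$, where $\omega_1^2=2K_2/M$, $\omega_2^2=2K_2/m$, and $\omega_3^2=\omega_1^2+\omega_2^2$.

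**Theorem.** *Let $M>m$. For every $\omega$ with*

$$\max(\omega_1,\omega_3/2)\le\omega<\omega_2,\tag{3}$$

*Eq. (1) has a nonconstant classical solution that is even in time, has minimal period $2\pi/\omega$, and satisfies*

$$\sum_{i\in\mathbb Z}\max_t|u_i-u_{i+1}|^4\le C\delta_0^4\tag{4}$$

*with an absolute constant $C$. If the first inequality in (3) is strict, its strains and velocities decay exponentially as $|i|\to\infty$.*

We have $\omega_3/2\le\omega_1$ exactly when $M\le3m$. In that case (3) is the whole gap together with the acoustic edge. This applies to the crystal of [5], for which $M/m=28.84/9.75<3$. For $M>3m$, the interval (3) extends from the optical edge down to the first resonance, where $2\omega$ enters the optical band.

Set $\alpha=\omega_1^2/\omega^2$, $\beta=\omega_2^2/\omega^2$, and $\Omega=\alpha+\beta$. Condition (3), which we assume from now on, reads $\alpha\le1<\beta$ and $\Omega\le4$.

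A *cell* is the pair of contacts of one light bead. Let $S$ exchange the two contacts of each light bead, and let $\tilde S$ do the same for each heavy bead. The strains obey

$$\ddot r=-\Lambda f,\qquad \Lambda=\tfrac\beta2(1-S)+\tfrac\alpha2(1-\tilde S).\tag{5}$$

On $\ell^2(\mathbb Z)$, the spectrum of $\Lambda$ is $[0,\alpha]\cup[\beta,\Omega]$.

By a *periodic motion* we mean an even, $2\pi$-periodic $C^2$ solution of (5) with $\langle f_i\rangle=0$ for all $i$. We consider these on $\mathbb Z$ and on rings of $2N$ contacts, $N\ge2$. A ring thus has a prescribed mean load, and its length is free.

Since $f_i\ge-1/6$ has zero mean, $\langle|f_i|\rangle\le1/3$ and $r_i$ vanishes at some time. Integrating (5) twice gives

$$\|r_i\|_\infty+\|\dot r_i\|_\infty\le C\max_{|j-i|\le1}\langle|f_j|\rangle\le C.\tag{6}$$

Hence all periodic motions are uniformly bounded in $C^3$. What remains to be controlled is their width.

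At a given contact, write $f=\sum_{k\ge1}a_k\cos kt$ and $r=\sum_{k\ge0}\hat r_k\cos kt$, and abbreviate $(a_1,a_2,a_3)=(a,b,c)$. A prime on a coefficient refers to the other contact of the cell. Define

$$x=\tfrac12(a-a'),\qquad s=\tfrac12(b+b'),\qquad v=b-2a^2.$$

Because $1+6f$ is a probability density, $|a_k|\le1/3$. The Cauchy–Schwarz inequality for $\cos t$ gives $b\ge6a^2-1/3$, so $|v|\le1/3$ as well.

On a ring, the relation $\hat r_k=\Lambda a_k/k^2$ implies

$$\sum_i a_k\hat r_k\le\frac4{k^2}\sum_i a_k^2,\qquad \sum_i b\,\hat r_2\le\frac14\sum_i(\Omega b^2-\beta s^2),\tag{7}$$

$$\sum_i a'(\hat r_1-a)\le-(\beta-1)\sum_i x^2.\tag{8}$$

Here $\sum_i$ runs over contacts. Both parts of (7) follow from $\Lambda\le\frac\beta2(1-S)+\alpha$. For (8), put $y=(a+a')/2$. Since $(Sa)\cdot(\tilde Sa)\ge-\sum_i a^2$, we have $\sum_i a'\hat r_1\le\sum_i(\alpha y^2-\beta x^2)$. Subtracting $\sum_i aa'=\sum_i(y^2-x^2)$ and using $\alpha\le1$ gives (8).

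***Expansion of the contact energy.*** Let $\mathsf E$ denote the average over $\sigma>0$ with probability density proportional to $\sigma^{-2/3}e^{-\sigma/3}$. The first five moments of $\sigma$ are $1,4,28,280,3640$. The compliance of a contact is

$$G''(f)=(1+6f)^{-1/3}=\mathsf E\,e^{-2\sigma f}.\tag{9}$$

Let $f\ge-1/6$ be even and continuous with zero mean. Put $\psi(z)=\sum_k a_kz^k$ and define

$$e^{-\sigma\psi(z)}=1-\sigma\sum_{n\ge1}p_n(\sigma)z^n,\qquad g_n=\mathsf E\,p_n^2.$$

Each $p_n$ is a real polynomial of degree less than $n$, with $p_n(0)=a_n$. In particular,

$$p_1=a,\qquad p_2=b-\tfrac12\sigma a^2,\qquad p_3=c-\sigma ab+\tfrac16\sigma^2a^3,$$

so that $g_1=a^2$ and $g_2=b^2-a^2b+a^4$.

**Lemma 1.** *We have $a_n^2\le h_ng_n$, where $h_n=\prod_{j=1}^{n-1}(1+\frac1{3j})$. For $n\ge4$, we also have $\mathsf E\,\sigma p_n^2\le3(4n-7)g_n$.*

*Proof.* Expand $p_n$ in the orthonormalized Laguerre polynomials $L_j^{(-2/3)}(\sigma/3)$, $0\le j<n$ [15]. Their squares at zero are $(1/3)_j/j!$, which sum to $h_n$. The first claim follows by Cauchy–Schwarz.

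In this basis, the form $\mathsf E\,\sigma p^2/3$ is tridiagonal. Its diagonal entries are $2j+1/3$, and its $(j-1,j)$ entries are $\sqrt{j(j-2/3)}\le j-1/3$. For $n\ge4$, every row sum is at most $4n-7$. ∎

The ratio $4h_n/n^2$ decreases with $n$. It equals $56/81$ for $n=3$ and $35/81$ for $n=4$, and it is below $3/10$ for $n\ge5$.

**Lemma 2.** *We have $4\langle G(f)\rangle=\sum_n g_n$. If moreover $f=V'(r)$ with $r$ even and $C^1$, then for every $|\xi|\le1/12$,*

$$\sum_{k\ge1}k\,a_k\hat r_k+\xi(\hat r_1-a)\ \ge\ \sum_{n\ge1}n\,g_n-\xi\Theta,\qquad \Theta=\sum_{n\ge2}\mathsf E\,\sigma p_{n-1}p_n,\tag{10}$$

*and these series converge absolutely.*

*Proof.* Let $f^\lambda=\operatorname{Re}\psi(\lambda e^{it})$ for $0<\lambda<1$. Integrating (9) twice gives

$$4G(f)=\mathsf E\big[(e^{-2\sigma f}-1+2\sigma f)/\sigma^2\big],$$

with a nonnegative integrand. Since $e^{-2\sigma f^\lambda}=|e^{-\sigma\psi(\lambda e^{it})}|^2$, Parseval's identity yields

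$$4\langle G(f^\lambda)\rangle=\sum_n g_n\lambda^{2n}.$$

Letting $\lambda\to1$ proves the first claim.

Now let $Df=\sum_k ka_k\cos kt$, which lies in $L^2$ because $f\in C^1$. Differentiating in $\lambda$ before taking the limit gives

$$2\langle G'(f)Df\rangle=\sum_n ng_n<\infty.$$

By Lemma 1, $\sum_n\mathsf E\,\sigma|p_{n-1}p_n|$ is then finite. Next, $G'(f)=\mathsf E[(1-e^{-2\sigma f})/(2\sigma)]$, where the integrand is dominated by the integrable function $|f|+(e^{\sigma/3}-1)/(2\sigma)$. Taking the first Fourier coefficient of $|e^{-\sigma\psi}|^2$ therefore gives

$$2\langle G'(f)\cos t\rangle=a-\Theta.$$

Thus (10) is equivalent to $\langle(r-G'(f))(Df+\xi\cos t)\rangle\ge0$.

The first factor vanishes except in free flight, where it is negative and $f=-1/6$. Harnack's inequality gives $1+6f^\lambda\ge(1-\lambda)/(1+\lambda)$, so in free flight $(f-f^\lambda)/(1-\lambda)\le-1/12$. This quotient tends to $Df$ in $L^2$. The second factor is therefore nonpositive almost everywhere in free flight. ∎

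We will need $p_3$ in detail. In the coordinates

$$Q=a^3,\qquad Z=ab-\tfrac32a^3,\qquad W=c-\tfrac95Z-\tfrac32Q,$$

it reads $p_3=W+(\frac95-\sigma)Z+(\frac32-\frac32\sigma+\frac16\sigma^2)Q$. The moments of $\sigma$ give

$$g_3-\tfrac49c^2=\tfrac59W^2+\tfrac{11}5Z^2-\tfrac13ZQ+\tfrac{55}{36}Q^2,\tag{11}$$

$$\mathsf E\,\sigma p_3^2=W^2-\tfrac{22}5WZ+\tfrac13WQ+\tfrac{421}{25}Z^2-\tfrac{311}{15}ZQ+\tfrac{805}{36}Q^2,\tag{12}$$

$$\mathsf E\,\sigma p_1p_2=av,\qquad \mathsf E\,\sigma p_2p_3=vW-aY,\tag{13}$$

where $Y=\frac{11}5v^2-\frac{76}{15}a^2v+2a^4$. Completing the square gives $Y\ge-a^4$, and $|a|,|v|\le1/3$ gives $Y\le1/2$.

Finally, put $H=\sum_{n\ge3}ng_n$. Since $h_n\le n$, we have $\sum_{k\ge3}a_k^2\le H$. The coefficient of $\sigma$ in $p_4$ is $-(ac+b^2/2)$, and its square is at most $Cg_4$. Hence $b^4\le CH$. As $f$ is uniformly bounded by (6), every contact of a periodic motion satisfies

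$$\langle f^2\rangle^2\le C(a^4+H).\tag{14}$$

***Action and localization.*** We define the action of a periodic motion on a ring as

$$\mathcal A=\sum_i\big\langle\tfrac12r_if_i-G(f_i)\big\rangle,$$

which is its mean potential energy minus its mean kinetic energy. The integrand is $-r_i^3/6+O(r_i^4)$ and takes both signs. Nevertheless, the sum controls the whole motion.

**Proposition 1.** *Every periodic motion on a ring satisfies $\sum_i\|r_i\|_\infty^4\le C\mathcal A$, with an absolute constant $C$.*

*Proof.* By (6) and (14), it suffices to prove

$$\sum_i(a^4+H)\le C\mathcal A.\tag{15}$$

By Lemma 2, $4\mathcal A=\sum_i(\sum_k a_k\hat r_k-\sum_n g_n)$. Apply (10) with $\xi=\mu a'$, where $0\le\mu\le1/4$, and then use (7) and (8). This gives

$$4\mathcal A\ge\sum_i\Big\{g_2-\frac\Omega4b^2+\frac\beta4s^2+\sum_{n\ge3}(n-1)\Big(g_n-\frac{4a_n^2}{n^2}\Big)+\mu(\beta-1)x^2-\mu a'\Theta\Big\}.\tag{16}$$

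An overbar will denote the average over the two contacts of a cell. Set $T=\overline{a^2}\le1/9$, so that $\bar v=s-2T$ and $\overline{a^4}\le2T^2$.

If $\Omega\le3$, take $\mu=0$. Since $g_2-\frac34b^2=\frac14v^2$, the first three terms in (16) have cell average at least $\frac14(s-2T)^2+\frac14s^2\ge T^2/2$. By Lemma 1, the sum over $n$ is at least $H/5$. This proves (15).

Now let $\Omega=3+\tau$ with $0\le\tau\le1$, so that $\beta\ge2+\tau$. Take $\mu=1/6$, so that $|\mu a'|\le1/18$.

*(i) Terms of $\Theta$ with $n\ge4$.* Young's inequality and Lemma 1 give

$$\tfrac1{18}\mathsf E\,\sigma|p_3p_4|\le\tfrac1{40}\mathsf E\,\sigma p_3^2+\tfrac56g_4,$$

$$\tfrac1{18}\sum_{n\ge5}\mathsf E\,\sigma|p_{n-1}p_n|\le\tfrac34g_4+\sum_{n\ge5}\tfrac{4n-7}6g_n.$$

The sum over $n$ in (16) supplies $\frac{46}{27}g_4+\sum_{n\ge5}\frac7{10}(n-1)g_n$. This absorbs the multiples of $g_n$ above and leaves at least $\frac1{40}\sum_{n\ge4}ng_n$.

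*(ii) Terms involving $p_3$.* Combining (11) and (12), and bounding each mixed product by half the sum of the squares, we find

$$2(g_3-\tfrac49c^2)-\tfrac1{40}\mathsf E\,\sigma p_3^2\ge W^2+\tfrac{19}5Z^2+\tfrac{12}5Q^2.$$

Since $a'v=Z-Q/2-2xv$ and $|v|\le1/3$,

$$\tfrac16|a'vW|\le\tfrac12W^2+\tfrac1{72}(a'v)^2\le\tfrac12W^2+\tfrac1{24}Z^2+\tfrac1{96}Q^2+\tfrac1{54}x^2.$$

By (13), the cell average of the braces in (16) is therefore at least

$$\mathcal B_\tau+\tfrac1{120}\overline{W^2+Z^2+Q^2}+\tfrac1{40}\sum_{n\ge4}n\bar g_n,$$

where $\mathcal B_\tau$ is the cell average of

$$g_2-\tfrac{3+\tau}4b^2+\tfrac{2+\tau}4s^2+\big(\tfrac{1+\tau}6-\tfrac1{54}\big)x^2-\tfrac16aa'(v-Y)+\tfrac{15}4Z^2+2Q^2.$$

Since $g_3\le C(W^2+Z^2+Q^2)$, inequality (15) follows once we show that $\mathcal B_\tau\ge T^2/15$. As $\mathcal B_\tau$ is affine in $\tau$, we need only check $\tau=0$ and $\tau=1$.

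The case $T=0$ is immediate. Otherwise write $a^2=T(1+\rho)$ and $aa'=T\chi$. Then $\rho^2+\chi^2=1$ and $x^2=T(1-\chi)/2$, and $\rho$ has opposite signs at the two contacts. The bounds on $Y$ give

$$\tfrac16aa'\,\bar Y\ge\begin{cases}-\chi T^2/54,&\chi\ge0,\\ -|\chi|T/12\ \ge-x^2/12,&\chi<0.\end{cases}\tag{17}$$

*(iii) The value $\tau=0$.* The coefficient of $x^2$ exceeds $1/12$, so

$$\mathcal B_0\ge\tfrac14(s-2T)^2+\tfrac12s^2-\tfrac16\chi T(s-2T)-\tfrac1{54}T^2.$$

Minimizing over $s$ gives

$$\mathcal B_0\ge T^2\big(\tfrac23+\tfrac29\chi-\tfrac1{108}\chi^2-\tfrac1{54}\big)\ge\tfrac5{12}T^2.$$

*(iv) The value $\tau=1$.* Let $\ell=T(\chi^2+\chi/6)$. Then

$$\tfrac34s^2\ge\ell\bar b-\tfrac13\ell^2\ge\ell\bar b-\tfrac12\chi^2T^2.$$

After this substitution, the terms linear in $b$, apart from those in $Y$ and $Z$, add up to $(T\chi^2-a^2)b=-\rho a^2b$. Moreover,

$$-\rho a^2b+\tfrac{15}4Z^2=-\rho aZ-\tfrac32\rho a^4+\tfrac{15}4Z^2\ge-\tfrac1{15}\rho^2a^2-\tfrac32\rho a^4.$$

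We have $\overline{a^4}=(1+\rho^2)T^2$, $\overline{\rho a^4}=2\rho^2T^2$, and $\overline{Q^2}=(1+3\rho^2)T^3\ge4\rho^2T^3$. It follows that

$$\mathcal B_1\ge T\Big[\tfrac{17}{108}(1-\chi)-\tfrac1{15}\rho^2\Big]+T^2\Big[\tfrac12\chi^2-\rho^2+\tfrac13\chi\Big]+8\rho^2T^3+\tfrac16aa'\,\bar Y.$$

If $\chi<0$, we use (17), $T\le1/9$, and $8T^3-T^2\ge-T/32$ to get

$$\mathcal B_1\ge T\big(\tfrac{17}{108}-\tfrac1{15}-\tfrac1{32}\big)+|\chi|T\big(\tfrac{17}{108}-\tfrac1{27}-\tfrac1{12}\big)\ge\frac T{20}\ge\frac{T^2}{15}.$$

If $\chi\ge0$, the coefficient of $T^2$, including the contribution of (17), is

$$-\rho^4+\chi\big(\chi^3-\tfrac12\chi+\tfrac{17}{54}\big)\ge-\rho^4+\tfrac16\chi.$$

Also, $8\rho^2T^3-\rho^4T^2\ge-\rho^6T/32$. The Taylor bound $1-\chi\ge\rho^2/2+\rho^4/8+\rho^6/16$ shows that $\frac3{20}(1-\chi)\ge\rho^2/15+\rho^6/32$. Since $\frac{17}{108}-\frac3{20}=\frac1{135}$ and $T\le1/9$, we conclude that

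$$\mathcal B_1\ge\tfrac1{135}(1-\chi)T+\tfrac16\chi T^2\ge\tfrac1{15}T^2.\qquad∎$$

***Absence of small-amplitude motions.*** We must also prevent a motion from spreading out and vanishing as the ring grows. The following argument applies even at the resonant end of (3).

**Proposition 2.** *There is an $\varepsilon>0$, depending on $\alpha$ and $\beta$ but not on $N$, such that any periodic motion on a ring with $\max_i\|f_i\|_\infty\le\varepsilon$ is zero.*

*Proof.* For small $\varepsilon$ we may take $\xi=a'-a=-2x$ in (10). Summing over the ring and using (7) and (8), we obtain

$$0\ge\sum_i\Big\{(\beta-1)x^2+2g_2-\frac\Omega2b^2+\frac\beta2s^2+\sum_{n\ge3}n\Big(g_n-\frac{4a_n^2}{n^2}\Big)+2x\Theta\Big\}.$$

We now use the identity

$$\overline{a^2b}=aa's+2\,\overline{xab}\tag{18}$$

and the bound $\frac\beta2s^2-2aa's\ge-\frac2\beta\overline{a^4}$. They give $0\ge\sum_i(\mathcal D-2xab+\mathcal R)$, where

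$$\mathcal D=(\beta-1)x^2+\Big(2-\frac\Omega2\Big)b^2+\Big(2-\frac2\beta\Big)a^4+\sum_{n\ge3}n\Big(g_n-\frac{4a_n^2}{n^2}\Big),$$

$$\mathcal R=2x\Big(-2a^3+vW-aY+\sum_{n\ge4}\mathsf E\,\sigma p_{n-1}p_n\Big).$$

In this proof, constants may depend on $\alpha$ and $\beta$. By Lemma 1 and (11),

$$x^2+a^4+W^2+Z^2+Q^2+H\le C\mathcal D.$$

The quantities $a$, $x$, and $v$ are $O(\varepsilon)$. Furthermore, $|aY|\le C\varepsilon(|Z|+|Q|)$, and the series in $\mathcal R$ is $O(H)$. Hence $|\mathcal R|\le C\varepsilon\mathcal D$.

If $\Omega<4$, then $\mathcal D$ also controls $b^2$, so $|2xab|\le C\varepsilon\mathcal D$. If $\Omega=4$, then $\beta\ge3$, and (11) gives $\mathcal D\ge2x^2+6Z^2$. In that case

$$|2xab|\le2|xZ|+3|xa^3|\le(\tfrac12+C\varepsilon)\mathcal D.$$

In both cases, a small enough $\varepsilon$ forces $\mathcal D=0$ at every contact. By (14), $f=0$. ∎

***Exact solutions on rings.*** We next construct motions whose action is bounded independently of the ring size.

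**Proposition 3.** *Every ring has a periodic motion with $0<\mathcal A\le1/3$.*

*Proof.* For a continuous function $q$ of zero mean, let $U(q)=\min_{d\in\mathbb R}\langle V(q+d)\rangle$. The minimizer $d(q)$ is the unique solution of $\langle V'(q+d)\rangle=0$. By monotonicity of $V'$, it is Lipschitz in the supremum norm. Thus $U$ is $C^1$, with derivative $V'(q+d(q))$. Choosing $d=-\max q$ shows that $0\le U(q)\le\|q\|_\infty/6$.

On $2N$-tuples of even, zero-mean, $2\pi$-periodic $H^1$ functions, define

$$I(w)=\sum_i\Big[\tfrac12\kappa_i\langle\dot w_i^2\rangle-U(w_i-w_{i+1})\Big].$$

This functional is $C^1$ and coercive. In the kinetic-energy inner product, its gradient is a compact perturbation of the identity. It therefore satisfies the Palais–Smale condition.

To any $w$ we associate $r_i=w_i-w_{i+1}+d(w_i-w_{i+1})$ and $f_i=V'(r_i)$. At a critical point, $\kappa_i\ddot w_i=f_{i-1}-f_i$, so $r$ is a periodic motion. Also $\sum_i\kappa_i\langle\dot w_i^2\rangle=\sum_i\langle r_if_i\rangle$ there, so $I=-\mathcal A$.

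For arbitrary $w$, we have $U(w_i-w_{i+1})=\langle f_i(w_i-w_{i+1})-G(f_i)\rangle$. Completing the square in each harmonic of $w$ and using Lemma 2, we find

$$4I\ge\sum_i\sum_{k\ge1}\Big(g_k-\frac{a_k\,(\Lambda a_k)}{k^2}\Big)\ge\sum_i\Big(-\beta x^2+a^4-a^2b+\tfrac34s^2\Big).$$

The second inequality uses $\Lambda\le\frac\beta2(1-S)+\alpha$ for $k=1,2$, and $\Lambda\le4$ with Lemma 1 for $k\ge3$. Since $\overline{a^4}-aa's+\frac34s^2\ge0$, identity (18) gives $4I\ge-\sum_i(\beta x^2+2|xab|)$.

Let $X(w)\in\mathbb R^N$ list the values of $x$ at the right-hand contacts of the light beads. As $\beta\le4$ and $|x|,|a|,|b|\le1/3$, we have shown that

$$I(w)\ge-\tfrac13\,\#\{j:X_j(w)\ne0\}.\tag{19}$$

In particular, the continuous map $X$ does not vanish on $\{I<0\}$.

Let $\Gamma$ be the set of continuous maps $\gamma:S^{N-1}\to\{I<0\}$ for which $X\circ\gamma/|X\circ\gamma|$ has nonzero degree. To see that $\Gamma$ is nonempty, hold the heavy beads at rest and give the $j$th light bead the displacement $\zeta_j\cos t$, with $|\zeta|=\delta$ small. Then

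$$I=\tfrac12(\beta^{-1}-1)\delta^2+O(\delta^3)<0,\qquad X=\zeta+O(\delta^2),$$

so this map has degree one.

A map of nonzero degree is onto. Every $\gamma\in\Gamma$ thus passes through a point at which $X$ has exactly one nonzero component. By (19),

$$-\tfrac13\le I_*:=\inf_{\gamma\in\Gamma}\max I\circ\gamma<0.$$

Homotopies along which $I$ does not increase stay in $\{I<0\}$, so they preserve $\Gamma$. If $I_*$ were not a critical value, the deformation lemma [16] would give such a homotopy taking $\{I\le I_*+\epsilon\}$ into $\{I\le I_*-\epsilon\}$ for some $\epsilon>0$. This contradicts the definition of $I_*$. ∎

***DBs in the infinite crystal.*** We now prove the Theorem. For each $N$, take the motion from Proposition 3. By Proposition 2, we can translate it by whole cells so that $\|f_i\|_\infty>\varepsilon$ for $i=0$ or $i=1$. By (6), a subsequence converges in $C^2$ at every contact to a nonzero periodic motion on $\mathbb Z$. Proposition 1 and Fatou's lemma give $\sum_i\|r_i\|_\infty^4\le C$.

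To recover the displacements, solve $\kappa_i\ddot w_i=f_{i-1}-f_i$ for even periodic $w_i$. This is possible because the right side has zero mean. By (5), each $w_i-w_{i+1}-r_i$ is constant in time. We remove these constants by successively adding constants to the $w_i$. The result solves (1) and satisfies (4).

Suppose that the minimal period were less than $2\pi$. Then $a=0$ and $g_2=b^2$ at every contact. Take $\xi=0$ in (10) and sum over $|i|\le R$. The first inequality in (7) holds for this sum up to boundary terms, whose total contribution tends to zero as $R\to\infty$ because $\langle f_i^2\rangle\to0$. Hence

$$\sum_i\sum_{n\ge3}n\Big(g_n-\frac{4a_n^2}{n^2}\Big)\le0.$$

Lemma 1 then gives $H=0$ everywhere, and (14) gives $f=0$, a contradiction.

For the exponential decay, let $\alpha<1$ and $\Omega<4$. We use the argument of Combes and Thomas [17]. The tridiagonal operators $1-\Lambda/k^2$, $k\ge1$, are uniformly bounded and uniformly invertible on $\ell^2$. Conjugation by an exponential weight of rate $\eta$ changes them by $O(\eta)$. For small $\eta>0$, the entries of their inverses are therefore at most $Ce^{-\eta|i-j|}$, uniformly in $k$.

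Now $(1-\Lambda/k^2)a_k$ is the $k$th Fourier coefficient of $f-r$, so

$$\|f_i\|_{L^2}\le C\sum_j e^{-\eta|i-j|}\|f_j-r_j\|_{L^2}.$$

As $|j|\to\infty$, we have $\|r_j\|_\infty\to0$, and hence $\|f_j-r_j\|_{L^2}\le o(1)\|f_j\|_{L^2}$. It follows that

$$J_R=\sup_i e^{\eta\min(|i|,R)/2}\|f_i\|_{L^2}$$

satisfies $J_R\le C'+J_R/2$, with $C'$ independent of $R$. Letting $R\to\infty$ shows that the forces decay exponentially. By (6) and (2), so do the strains and velocities. ∎

***Conclusions.*** We have shown that the compressed diatomic Hertzian chain has a DB at every frequency between the optical edge and the first phonon resonance below it. For the steel–aluminum crystal, this proves the existence of DBs throughout the gap, as the computations of [5,6] suggested. It also gives a localized periodic solution at the acoustic edge itself. The main ingredient is an action bound that holds uniformly in amplitude, mass ratio, and chain length.

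Our argument does not show that these solutions lie on one continuous branch, and it does not determine their spatial symmetry or stability. For $M>3m$, it also leaves out the gap frequencies below $\omega_3/2$.
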